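\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defns}[thm]{Definitions}
\newtheorem{exmp}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\title{When are Gorenstein projective modules\\ strongly Gorenstein projective?}
\author{Claude}
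\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\large\bf Abstract.} Bennis and Mahdou proved that a Gorenstein projective module is a direct summand of a strongly Gorenstein projective one. We determine when the words ``a direct summand of'' can be deleted. Over a local ring of residue characteristic different from two, this is possible for finitely generated modules only if all those modules are free or the ring is a hypersurface of multiplicity two. We list all such complete hypersurfaces over $\C$, in every dimension. The list includes simple elliptic and cusp singularities. For the listed rings of even dimension or of dimension one, we also settle the question for arbitrary Gorenstein projective and injective modules.

\section{Introduction}

The rings considered here are commutative and Noetherian. We write $\Omega M$ for a syzygy of a module $M$, and MCM for finitely generated maximal Cohen--Macaulay.

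Gorenstein projective modules go back to Auslander and Bridger \cite{AB} in the finitely generated case, and to Enochs and Jenda \cite{EJ} in general. Bennis and Mahdou \cite{BM} singled out those of period one.

\begin{defns}
A complex $X$ of projective modules is \emph{totally acyclic} if $X$ and $\Hom(X,P)$ are exact for every projective $P$. Its modules of cycles are called \emph{Gorenstein projective} (G-projective). They are \emph{strongly Gorenstein projective} (SG-projective) if $X$ can be chosen with a single repeated module and differential. The injective notions are dual. The flat notions use exact complexes of flat modules that stay exact on tensoring with injective modules.
\end{defns}

\begin{thm}[\cite{BM}, Theorems 2.7 and 3.5]\label{BM}
The G-projective (resp., G-injective) modules are exactly the direct summands of the SG-projective (resp., SG-injective) modules. Each G-flat module is a direct summand of an SG-flat module.
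\end{thm}

The converse in the flat case follows from work of \v Saroch and \v S\v tov\'\i\v cek \cite{SS}. The strongest possible form of Theorem \ref{BM} is the one that needs no complementary summand. Bennis, Mahdou and Ouarghi \cite{BMO} found the quasi-Frobenius rings over which it holds. Mahdou and Tamekkante \cite{MT} studied the question for general rings. Their examples of positive dimension are products of a quasi-Frobenius ring and a ring of finite homological dimension.

We say that $R$ has \emph{property} (S) if every finitely generated G-projective $R$-module is SG-projective. A local ring is \emph{G-regular} if all these modules are free, and then (S) is trivial. Our first result has no Gorenstein or Cohen--Macaulay hypothesis (see Theorem \ref{A}).\medskip

\noindent\textbf{Theorem.} \textit{A local ring of residue characteristic different from $2$ with property} (S) \textit{is G-regular or is a hypersurface of multiplicity two.}\medskip

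The same conclusion holds if each finitely generated G-projective module merely has some odd period. It fails for even periods and in characteristic $2$. The closest earlier result of this kind is that of Christensen, Piepmeyer, Striuli and Takahashi \cite{CPST}, where the hypothesis is finiteness of the number of indecomposables. Property (S) does not imply such finiteness, as our second result shows (see Theorem \ref{B}).\medskip

\noindent\textbf{Theorem.} \textit{Let $R$ be a complete local $\C$-algebra with residue field $\C$ which is not G-regular. Then $R$ has} (S) \textit{if, and only if,}
\begin{equation}\label{form}
R\cong\C[[x_1,\dots,x_c,y,u_1,v_1,\dots,u_n,v_n]]\big/\big(y^2-f(x)+\textstyle\sum u_iv_i\big)
\end{equation}
\textit{for some $n\ge0$ and some $f$ in the following list:}
\begin{center}
\begin{tabular}{ll}
$c=0$: & $0$ ($A_1$);\\
$c=1$: & $x_1^{2j+1}$ ($A_{2j}$, $j\ge1$), \ $0$ ($A_\infty$);\\
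$c=2$: & $x_1^2x_2+x_2^{2j-1}$ ($D_{2j}$, $j\ge2$), \ $x_1^2x_2$ ($D_\infty$),\\
& $x_1^3+x_1x_2^3$ ($E_7$), \ $x_1^3+x_2^5$ ($E_8$);\\
$c=3$: & a nonsingular cubic form, or $x_1x_2x_3+x_1^{p_1}+x_2^{p_2}+x_3^{p_3}$,\\
& where each $p_i\ge3$ is odd or $\infty$, and $x^\infty=0$.
\end{tabular}
\end{center}

For the simple singularities in the list, (S) follows quickly from their known representation theory. The main points are the completeness of the list and the case $c=3$. For modules of arbitrary size we prove the following (see Proposition \ref{global} and Theorem \ref{Cthm}).\medskip

\noindent\textbf{Theorem.} \textit{If $2$ is invertible in $R$ and one of the three parts of Theorem \ref{BM} holds without summands, then every $R_\p$ has} (S). \textit{Over the listed rings with $c\le2$, the projective and injective parts hold without summands, except in type $D_\infty$, where both fail.}\medskip

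For infinitely generated modules we do not decide the listed rings with $c=3$, the G-regular rings (compare \cite{KMOT}), or sufficiency in the flat case.

\section{Strongly Gorenstein projective modules over local rings}

This section reduces the problem to hypersurfaces. We begin with a standard reformulation.

\begin{lem}\label{stable}
A G-projective module $M$ is SG-projective if, and only if, $\Omega M\cong M$ in the stable category of G-projective modules. The dual statement holds for G-injective modules.
\end{lem}

\begin{proof}
A class in $\Ext^1(M,M)$ is a stable morphism $\Omega M\to M$, and its cone is the middle term of the extension. So the middle term is projective exactly when the morphism is invertible. Apply \cite[Proposition 2.9]{BM}.
\end{proof}

Let $(R,\m,k)$ be local of embedding dimension $e$, with $\operatorname{char}k\ne2$. A \emph{minimal complex} is a complex $X$ of finite free modules with $\partial X\subseteq\m X$. A bar denotes reduction modulo $\m$. Chain maps may have any degree $|f|$, and satisfy $\partial f=(-1)^{|f|}f\partial$. An \emph{odd automorphism} is a bijective chain endomorphism of odd degree. Suppose a module of cycles $M$ of a minimal totally acyclic complex $X$ is stably isomorphic to $\Omega^nM$. Then $X$ has an automorphism of degree $-n$, because homotopy equivalences of minimal complexes are bijective.

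Let $F$ be the acyclic closure of $k$. It is a graded-commutative DG algebra and a minimal free resolution of $k$ \cite[Theorem 6.3.5]{Av}. We use three facts about $U=\Ext_R(k,k)$.
\begin{enumerate}
\item[(F1)] $U$ is the enveloping algebra of a graded Lie algebra $\pi=\bigoplus_{n\ge1}\pi^n$ whose elements are represented by chain derivations of $F$ \cite[Theorem 10.2.1]{Av}.
\item[(F2)] If $R$ is not a complete intersection, then $\pi^n\neq0$ for all $n\ge1$ \cite{Ha}.
\item[(F3)] Let $J$ be a graded ideal of $\pi$. Then $\sum_{i\le n}\dim J^i$ is $O(\log n)$ if $J$ is solvable, and grows faster than every polynomial otherwise. Indeed, $\pi$ has finite depth \cite{FHJLT}, so \cite[Proposition 1, Theorems 3 and 5]{FHT} apply.
\end{enumerate}

For a minimal complex $X$ put $H(X)=\bigoplus_i\Hom_R(X_i,k)$. Each map $X_i\to k$ lifts to a chain map $X\to F$ of degree $-i$, uniquely up to homotopy. So composition makes $H(X)$ a graded left $U$-module, $H(F)=U$, and composition on the right with a chain map is $U$-linear.

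Fix a minimal complex $Z$ with an automorphism $u$ of degree $-1$. Let $\pi'$ be the ideal of elements of $\pi$ that annihilate $H(Z)$, and let $U'\subseteq U$ be the subalgebra it generates. If $K$ is a bounded minimal complex, then $H(K\otimes Z)$ is spanned by the elements
\[(b\times\phi)(w\otimes z)=(-1)^{|\phi||w|}b(w)\phi(z),\qquad b\in H(K),\ \phi\in H(Z).\]
A lift of $b\times\phi$ is obtained by multiplying lifts of $b$ and $\phi$ in $F$. So (F1) and the Leibniz rule give
\begin{equation}\label{leib}
a(b\times\phi)=(ab)\times\phi\qquad\text{for all }a\in U'.
\end{equation}

\begin{lem}\label{big}
Suppose that $R$ is not a complete intersection, and let $N\ge1$. There is an even $n>0$ such that $\dim (U')^{n+1}\ge N$ and $(U')^n$ contains a non-zero-divisor $a_0$ of $U$.
\end{lem}

\begin{proof}
Because of $u$, an element of $\pi$ that kills $\Hom(Z_0,k)$ kills $H(Z)$. Hence $\dim\pi^i/(\pi')^i\le(\operatorname{rank}Z_0)^2$ for all $i$. By (F2) and (F3), $\pi$ grows faster than every polynomial. So does $\pi'$, which is therefore not abelian. Thus $\pi'$ contains some $\theta\ne0$ of even degree $m$.

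Put $D=\{i:(\pi')^i\ne0\}$ and let $p$ be a prime. We claim that infinitely many elements of $D$ are prime to $p$. Otherwise the components of $W=\bigoplus_{p\nmid i}\pi^i$ have bounded dimension. The subspace $J=W+[W,W]$ is stable under brackets with $\pi^i$ for $p\mid i$. It is stable under brackets with $W$, since $[W,\pi]\subseteq J$. So it is an ideal. The sum $\sum_{i\le n}\dim J^i$ is $O(n^2)$, and is at least $n/2$ by (F2). This contradicts (F3).

By the claim, the residues modulo $m$ that occur infinitely often in $D$ generate $\Z/m\Z$. So there are $N$ different finite sets of elements of $D$ larger than $m$, each with sum $\equiv1\pmod m$. Choose a nonzero element of $\pi'$ in each degree involved, and form the $N$ ordered products. Multiply them by powers of $\theta$ so that they all have degree $n+1$, with $n=jm>0$. By the Poincar\'e--Birkhoff--Witt theorem they are linearly independent, and $a_0=\theta^j$ is a non-zero-divisor.
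\end{proof}

The next lemma records finitely many endomorphisms of $Z$ in a single complex.

\begin{lem}\label{code}
Suppose that $R$ is not a complete intersection and that $Z$ is totally acyclic. Let $f_1,\dots,f_r$ be chain endomorphisms of $Z$. There are a minimal totally acyclic complex $Y$ and a chain map $\iota:Z\to Y$ of degree $0$, with $\bar\iota$ injective, having the following property. For each odd automorphism $v$ of $Y$ there is a graded linear bijection $\eta$ of $\bar Z$ with
\[\bar v\bar\iota=\bar\iota\eta\qquad\text{and}\qquad\eta\bar f_i=(-1)^{|f_i|}\bar f_i\eta\quad(1\le i\le r).\]
\end{lem}

\begin{proof}
Replacing the $f_i$ by $u$ and the maps $f_iu^{|f_i|+1}$, we may assume that all $f_i$ have degree $-1$. Apply Lemma \ref{big} with $N=r+2e$. Choose $a_1,\dots,a_r\in(U')^{n+1}$ linearly independent modulo $U^1a_0+a_0U^1$.

Let $\alpha:F\to F$ represent $a_0$. The dual of $\bar\alpha$ is right multiplication by $a_0$, so $\alpha$ is surjective. Its kernel in $F_{n+1}$ is thus a direct summand whose reduction is the annihilator of $U^1a_0$. We can therefore choose $w_0\in F_n$ and $w_1,\dots,w_r\in F_{n+1}$ with
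\[\alpha(w_0)=1,\qquad \alpha(w_i)=0,\qquad (a_0U^1)(w_i)=0,\qquad a_j(w_i)=\delta_{ij}\qquad(i,j\ge1).\]
Let $K=F_{\le n+1}$, and let $B$ be the subcomplex $F_{<n}\oplus\Ker(\alpha|_{F_n})$. Then $\partial w_i\in\m B$ for $0\le i\le r$. Define
\[\tau(z)=w_0\otimes z+\sum_{i=1}^rw_i\otimes f_i(z),\qquad Y=(B\otimes Z)\oplus\tau(Z)\subseteq K\otimes Z.\]
Since $n$ is even and $\partial f_i=-f_i\partial$, we have $\partial\tau(z)-\tau(\partial z)\in\m B\otimes Z$. So $Y$ is a minimal subcomplex, and it is a direct summand of $K\otimes Z$ in each degree. It is an iterated degreewise split extension of shifts of $Z$, hence totally acyclic. Put $\iota(z)=1\otimes z$. Let $p:Y\to Z$ be the chain map that kills $B\otimes Z$ and sends $\tau(z)$ to $z$.

We claim that for $\psi\in H(Y)$,
\begin{equation}\label{act}
a_0\psi=\psi\iota p,\qquad a_i\psi=(-1)^{|\psi|}\psi\iota f_ip\quad(i\ge1).
\end{equation}
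It suffices to take for $\psi$ the restriction of $b\times\phi$, where $b\in H(K)=U/U^{>n+1}$ is homogeneous, and to use (\ref{leib}). If $b=1$, then $\psi\iota=\phi$, and (\ref{act}) follows by evaluating on $B\otimes Z$ and on $\tau(z)$. If $b$ has positive degree, then $\psi\iota=0$. Also $a_ib=0$ in $H(K)$ unless $i=0$ and $b\in U^1$, and in that case $a_0b$ kills $w_1,\dots,w_r$. This proves (\ref{act}).

Now $a_i(\psi v)=(a_i\psi)v$, and $v$ is odd. By (\ref{act}), $\bar v$ commutes with $\bar\iota\bar p$ and anticommutes with each $\bar\iota\bar f_i\bar p$. As $\bar\iota$ is injective and $\bar p$ is surjective, the first relation gives a bijection $\eta$ with $\bar v\bar\iota=\bar\iota\eta$ and $\bar p\bar v=\eta\bar p$. The other relations give $\eta\bar f_i=-\bar f_i\eta$.
\end{proof}

\begin{thm}\label{A}
Let $R$ be a local ring of residue characteristic different from $2$ which is not G-regular. Suppose that each finitely generated G-projective module $M$ is stably isomorphic to $\Omega^nM$ for some odd $n$, which may depend on $M$. Then $R$ is a hypersurface of multiplicity two.
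\end{thm}

\begin{proof}
Every minimal totally acyclic complex has an odd automorphism. Fix such a complex $X$ with $X_0\neq0$.

Suppose that $R$ is not a complete intersection. We construct minimal totally acyclic complexes $Y_j$, chain maps $\iota_j:X\to Y_j$ of degree $0$ with $\bar\iota_j$ injective, odd automorphisms $v_j$ of $Y_j$, and pairwise anticommuting bijections $\eta_j$ of $\bar X$, such that $\bar v_j\bar\iota_j=\bar\iota_j\eta_j$. Start with $Y_1=X$ and $\iota_1=1$.

Suppose the first $j$ have been found. The complex $W=Y_1\oplus\dots\oplus Y_j$ has some period $N$. As in the proof of Theorem \ref{BM}, the sum $Z$ of $N$ consecutive shifts of $W$, beginning with $W$, has an automorphism of degree $-1$. Extend $\iota_l$ and $v_l$, for $l\le j$, by zero to endomorphisms of $Z$, and apply Lemma \ref{code} to them. Put $Y_{j+1}=Y$ and $\iota_{j+1}=\iota|_X$, and choose an odd automorphism $v_{j+1}$ of $Y$. The resulting $\eta$ commutes with the projection $\bar\iota_1$, so it restricts to a bijection $\eta_{j+1}$ of $\bar X$. On $\bar X$ we have
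\[\bar\iota_l\eta_{j+1}\eta_l=\eta\bar v_l\bar\iota_l=-\bar v_l\bar\iota_l\eta=-\bar\iota_l\eta_l\eta_{j+1}.\]
This completes the construction.

For any $j$, replace $\eta_1,\dots,\eta_j$ by odd powers of a common degree. They still anticommute. The maps $c_l=\eta_l\eta_1^{-1}$, $2\le l\le j$, are then pairwise anticommuting automorphisms of $\bar X_0$. They are linearly independent: adding a relation $\sum\lambda_lc_l=0$ to its conjugate by $c_i$ gives $2\lambda_ic_i=0$. So $j-1\le(\dim\bar X_0)^2$ for every $j$, which is absurd.

Thus $R$ is a singular complete intersection, and high syzygies of $k$ are G-projective. In high degrees the $U$-module $U$ is therefore isomorphic to an odd shift of itself. In particular the Betti numbers of $k$ are bounded, so $R$ is a hypersurface. If its multiplicity is at least three, then $U=\bigwedge\pi^1\otimes k[\chi]$ with $\chi$ of degree $2$ \cite[\S10.2]{Av}. The product of a basis of $\pi^1$ then kills $U^i$ exactly when $i$ is odd, a contradiction.
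\end{proof}

Neither the restriction on the characteristic nor the restriction to odd periods can be removed.

\begin{exmp}
Let $k$ be any field, $S=k[a,b]/(a,b)^2$ and $R=S[y]/(y^2)$. Then $R$ is not Gorenstein, and $R/(y)$ is G-projective and not free. Let $M$ be any G-projective $R$-module. As $\Hom_S(R,S)\cong R$, it is G-projective over $S$. A submodule of a free $S$-module is the direct sum of a free module and a vector space, and $\Ext^1_S(k,S)\ne0$. So $M$ is free over $S$. There is an exact sequence
\begin{equation}\label{twist}
0\to M^\sigma\to R\otimes_SM\to M\to0,
\end{equation}
where $M^\sigma$ is the twist by $y\mapsto-y$. Hence $\Omega^2M\cong M$ stably, and $M$ is SG-projective if $\operatorname{char}k=2$.
\end{exmp}

\section{Strongly Gorenstein projective modules over hypersurfaces}

The aim of this section is the following classification.

\begin{thm}\label{B}
Let $R$ be a complete local $\C$-algebra with residue field $\C$ which is not G-regular. Then $R$ has {\rm(S)} if, and only if, it has the form {\rm(\ref{form})} with $f$ in the list of the Introduction.
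\end{thm}

By Theorem \ref{A} we may assume that $R=Q/(g)$, where $(Q,\n)$ is a power series ring and $0\ne g\in\n^2$. The finitely generated G-projective modules are then the MCM modules. We use matrix factorizations \cite{Ei}, in particular the familiar Koszul and Clifford factorizations (compare \cite{BGS,Yo}).

\begin{lem}\label{kos}
Let $g=\sum_{i=1}^la_ib_i$ with $a_i,b_i\in\n$. If $a_1,\dots,a_l$ minimally generate an ideal of $Q/(b_1,\dots,b_l)$, then $Q/(g)$ does not have {\rm(S)}.
\end{lem}

\begin{proof}
On $\bigwedge Q^l$ let $e_i$ be multiplication by the $i$th basis vector, and $\iota_i$ the dual contraction. Then $\delta=\sum(a_i\iota_i+b_ie_i)$ is a reduced matrix factorization of $g$. Property (S) would give a parity-reversing automorphism $v$ commuting with $\delta$. Then $\sum a_i[v,\iota_i]\equiv0$ modulo $(b_1,\dots,b_l)$, so $\bar v$ commutes with every $\iota_i$. It therefore preserves their common kernel $\bigwedge^0\C^l$, which is impossible.
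\end{proof}

By the splitting lemma, $g$ is the sum of a nondegenerate quadratic form and a series $-f(x_1,\dots,x_c)$ of order at least three in the remaining variables. If the form has even rank, then $g=\sum u_iv_i+\sum x_ib_i$ with $b_i\in\n^2$, and (S) fails by Lemma \ref{kos}. Otherwise $R$ has the form (\ref{form}). By Lemma \ref{stable} and Kn\"orrer periodicity \cite{Kn}, we may then assume that
\[R=S[y]/(y^2-f),\qquad S=\C[[x_1,\dots,x_c]],\qquad f\in\n^3,\]
where $\n$ now denotes the maximal ideal of $S$. Let $f_3$ be the cubic part of $f$.

A \emph{root} of $f$ is a square matrix $\varphi$ over $S$ with $\varphi^2=f\cdot1$. MCM $R$-modules correspond to roots, with $y$ acting as $\varphi$. By (\ref{twist}), $\Omega$ sends $\varphi$ to $-\varphi$. By Krull--Schmidt, \emph{$R$ has} (S) \emph{if, and only if, every root of $f$ is similar to its negative}.

\begin{lem}\label{two}
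Property {\rm(S)} fails in each of the following cases.
\begin{enumerate}
\item For $t=x_c$ and some $j\ge2$, we have $f=f_0(t)+\sum_{i<c}x_ib_i$, where $f_0$ has order $2j$ and $b_i\in\n\cdot(x_1,\dots,x_{c-1},t^j)$.
\item $c\ge2$ and $f_3\in(x_3,\dots,x_c)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $f=h^2+\sum a_ib_i$ with $I=(h,a_i,b_i)\subseteq\n$. Then $y^2-f=(y-h)(y+h)-\sum a_ib_i$. So Lemma \ref{kos} applies if $h$ and the $a_i$ are linearly independent modulo $\n I+\sum Sb_i$. In case 1 take $h=\sqrt{f_0}$ and $a_i=x_i$.

In case 2 put $I=(x_1,x_2)^2+(x_3,\dots,x_c)$. Then $f=q(x_1^2,x_1x_2,x_2^2)+\sum_{i\ge3}x_ib_i$, where $q(X_1,X_2,X_3)$ is a quadratic form over $S$ and $b_i\in\n I$. Adding a general scalar multiple of $X_1X_3-X_2^2$ makes $q$ nondegenerate modulo $\n$. It is then equivalent over $S$ to $X_1^2+X_2X_3$. So the first term of $f$ is $h^2+a_1b_1$ with $(h,a_1,b_1)=(x_1,x_2)^2$, and the criterion applies.
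\end{proof}

Two more constructions are needed. Let $\p$ be the maximal ideal of $\C[[x_1,x_2,t]]$. For $G\in(x_1,x_2)^2\p+\p^4$ write
\begin{equation}\label{split}
G=q_1x_1^2+2q_2x_1x_2+q_3x_2^2+q_4t^2,\qquad\Delta=q_2^2-q_1q_3,
\end{equation}
by assigning each monomial to the first of $x_1^2,x_1x_2,x_2^2,t^2$ that divides it. Then $q_1,q_2,q_3\in\p$ and $q_4\in t\p$. Consider the Clifford algebra with relations $\gamma_1^2=q_1$, $\gamma_2^2=q_3$ and $\gamma_1\gamma_2+\gamma_2\gamma_1=2q_2$. It has the basis $1,\gamma_1,\gamma_2,\gamma_3=\gamma_1\gamma_2-q_2$, and
\[\gamma_3\gamma_1=-\gamma_1\gamma_3=q_2\gamma_1-q_1\gamma_2,\qquad\gamma_3\gamma_2=-\gamma_2\gamma_3=q_3\gamma_1-q_2\gamma_2,\qquad\gamma_3^2=\Delta.\]
Left multiplication by $x_1\gamma_1+x_2\gamma_2+t\gamma_3$ is thus a $4\times4$ matrix $\psi$ with
\[\psi^2=G+(\Delta-q_4)t^2.\]
Modulo $\p$ the algebra is an exterior algebra, and $\bar\gamma_3=\bar\gamma_1\bar\gamma_2\ne0$.

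\begin{lem}\label{four}
Property {\rm(S)} fails if $c\ge4$.
\end{lem}

\begin{proof}
If $f_3$ is zero or a cube, use Lemma \ref{two}(2). Otherwise the projective cubic $f_3=0$ has a smooth point. Choose coordinates $x_1,x_2,t,z_1,\dots,z_{c-3}$ in which $f_3-t^2z_1$ has degree at most one in $t$. Adding a linear form in $x_1,x_2$ to $t$ removes the monomials $tz_1x_i$.

For $\xi\in\p^2$, apply (\ref{split}) to $G_\xi=f(x_1,x_2,t,\xi,0,\dots,0)-t^2\xi$. If $\xi$ changes by an element of $\p^j$, then $G_\xi$ changes by an element of $(x_1,x_2)^2\p^j+\p^{j+3}$. So $q_1,q_2,q_3$ change within $\p^j$, and $q_4,\Delta$ change within $\p^{j+1}$. Hence $\xi\mapsto\Delta-q_4$ is a contraction of $\p^2$. At its fixed point, $f(x_1,x_2,t,\xi,0,\dots,0)=\psi^2$. After replacing $z_1$ by $z_1-\xi$, we get $f=\psi^2+\sum z_ib_i$ with $b_i\in\n^2$.

Let $\epsilon$ be the parity operator of $\bigwedge S^{c-3}$. Then
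\[\varphi=\sum(z_i\iota_i+b_ie_i)\otimes1+\epsilon\otimes\psi\]
is a root of $f$. Suppose $v\varphi=-\varphi v$ with $v$ invertible. Comparing linear terms shows that $\bar v$ anticommutes with all $\iota_i\otimes1$ and $\epsilon\otimes\bar\gamma_j$. So it acts on the common kernel of the $\iota_i\otimes1$, where it anticommutes with $\bar\gamma_1$, $\bar\gamma_2$ and $\bar\gamma_1\bar\gamma_2\neq0$. This is impossible.
\end{proof}

\begin{lem}\label{three}
If $c=3$ and {\rm(S)} holds, then $f_3$ defines a reduced plane cubic with at most nodes.
\end{lem}

\begin{proof}
Otherwise there are coordinates $x_1,x_2,t$ in which $f_3$ is the sum of $\lambda tx_1^2$, with $\lambda\in\C$, and a cubic form in $x_1,x_2$. By Lemma \ref{two}(1), $t^4$ does not occur in $f$. Apply (\ref{split}) to $G=f$. Then $q_2,q_3\in(x_1,x_2,t^2)$, and $b=q_4-\Delta$ lies in $J=(x_1,x_2)\n+(t^3)$. The matrix
\[\varphi=\begin{pmatrix}\psi&t^2\\ b&-\psi\end{pmatrix}\equiv x_1\Gamma_1+x_2\Gamma_2+t\Gamma_3+t^2\Theta\pmod J\]
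is a root of $f$. Here $\Gamma_i=\operatorname{diag}(\bar\gamma_i,-\bar\gamma_i)$ and $\Theta=\left(\begin{smallmatrix}\nu&1\\0&-\nu\end{smallmatrix}\right)$, where $\nu$ sends $\gamma_1$ to $-\lambda\gamma_2$ and kills the other basis vectors.

Suppose $v\varphi=-\varphi v$ with $v$ invertible. The ring $S/J$ has the basis $1,x_1,x_2,t,t^2$. So $\bar v$ anticommutes with each $\Gamma_i$, and
\[\bar v\Theta+\Theta\bar v+v'\Gamma_3+\Gamma_3v'=0,\]
where $v'$ is the coefficient of $t$ in $v$. Hence $\bar v$ induces an automorphism of
\[\Ker\Gamma_3/\Img\Gamma_3=W\oplus W,\qquad W=\langle\gamma_1,\gamma_2\rangle,\]
which anticommutes with $\Theta$. It therefore preserves $\Img\Theta=\{(w,-\nu w):w\in W\}$.

A diagonal block of $\bar v$ anticommutes with $\bar\gamma_1,\bar\gamma_2$ and $\bar\gamma_3=\bar\gamma_1\bar\gamma_2$, so its image lies in $\Ker\bar\gamma_3$. It then maps $\Img\bar\gamma_1+\Img\bar\gamma_2$ into $\langle\gamma_3\rangle$, and so induces zero on $W$. Thus $\bar v$ interchanges the two copies of $W$. The second projection of $\bar v(\Img\Theta)$ is then all of $W$, whereas that of $\Img\Theta$ has dimension at most one. This is a contradiction.
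\end{proof}

We turn to sufficiency. The next lemma treats modules of any size, and will be used again in Section 4.

\begin{lem}\label{inf}
Let $R$ be as in {\rm(\ref{form})}, with any $n$, of type $A_\infty$ or $D_\infty$. Stable isomorphism classes of G-projective $R$-modules correspond bijectively to isomorphism classes of modules over $V=\C[[t]]$. Finitely generated modules go to finitely generated modules. The functor $\Omega$ corresponds to the identity for $A_\infty$, and to twisting by $t\mapsto-t$ for $D_\infty$.
\end{lem}

\begin{proof}
First let $n=0$. The stable category of MCM modules is generated, as a thick subcategory, by the images of the $R/\p$ with $R_\p$ singular \cite{Sc}.

For $R=\C[[t,y]]/(y^2)$, it is therefore generated by $G=R/(y)$. We have $\Omega G\cong G$. The stable endomorphism ring of $G$ is $V$, and $\Omega$ acts trivially on it.

For $D_\infty$, write $R=\C[[x,t^2,xt]]$ with $y=xt$, and take $G=\C[[x,t]]$. The conductor is $xG\cong G$, and it is the only nonmaximal singular prime. As $R/xG=\C[[t^2]]$, the module $G$ is again a generator. Its stable endomorphism ring is $G/xG=V$. By (\ref{twist}), $\Omega G\cong G$, and $\Omega$ acts on $V$ by $t\mapsto-t$.

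Kn\"orrer periodicity gives a generator $G$ with the same properties for every $n$. It is a compact generator of the stable category $\mathcal D$ of all G-projective modules \cite[\S9]{Ho}. The functor $\Hom_{\mathcal D}(G,-)$ detects isomorphisms, because $\Omega G\cong G$. A free resolution $0\to V^{(I)}\to V^{(J)}\to N\to0$ comes from a map $G^{(I)}\to G^{(J)}$, whose cone $C$ has $\Hom_{\mathcal D}(G,C)\cong N$. If also $\Hom_{\mathcal D}(G,M)\cong N$, then the corresponding map $G^{(J)}\to M$ factors through an isomorphism $C\to M$. So $\Hom_{\mathcal D}(G,-)$ gives the bijection.
\end{proof}

The case $c=3$ needs the geometry of the surface $f=0$. Until the end of Proposition \ref{cusp}, let $f$ be a listed polynomial with $c=3$ and no infinite exponent. Let $(A,\m)$ be the analytic local ring $\C\{x_1,x_2,x_3\}/(f)$. It is a simple elliptic or cusp singularity. Completion gives a bijection on isomorphism classes of MCM modules \cite{El}. Tensor products and symmetric powers of reflexive modules will mean their reflexive hulls.

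Let $X$ be a small Stein representative and $X^\circ=X\setminus\{0\}$. Let $\tilde X$ be the minimal resolution. Its reduced exceptional curve $Z$ is an elliptic curve or a cycle of rational curves. We use the following known facts.
\begin{enumerate}
\item[(a)] $H^1(\tilde X,\cO)=H^1(Z,\cO)=\C\xi$. The group $J=\Pic^0\tilde X=\Pic^0Z$ is an elliptic curve or $\C^*$. It consists of the line bundles $L_s=\exp(s\xi)$, $s\in\C$, and it embeds in the class group of $A$. We put $N_s=N\otimes L_s$.
\item[(b)] The image of $\xi$ spans the socle of $H^2_\m(A)$. It defines an extension of $\cO$ by $\cO$ on $X^\circ$, whose sections give the fundamental sequence $0\to A\to E\to\m\to0$. For an indecomposable nonfree MCM module $N$, the sequence $0\to N\to N\otimes E\to N\to0$ is almost split \cite[Chapter 11]{Yo}. Since $\Omega^2$ is the identity on the stable category, $\Omega E$ represents the residue field there.
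\item[(c)] (Kahn \cite{Ka}; Drozd, Greuel and Kashuba \cite{DGK}.) An indecomposable nonfree MCM module $N$ has a canonical extension to a vector bundle on $\tilde X$. Its restriction to $Z$ is the sum of a trivial bundle and an indecomposable bundle $G$, and $G$ determines $N$. The components of the Auslander--Reiten quiver are homogeneous tubes, one of which begins with $A,E$. If $N$ begins a tube, then $G$ is stable when $Z$ is elliptic, and is the direct image of a line bundle on an \'etale cyclic cover when $Z$ is a cycle. In both cases $G$ is determined by $\det G$ and discrete data (rank and degrees).
\end{enumerate}
Tensoring with $L_s$ is an autoequivalence of the category of MCM modules, so it permutes the modules that begin tubes.

\begin{lem}\label{stab}
Suppose that $N$ begins a tube and has rank $r$. If $L\in J$ and $L^r$ is trivial, then $N\otimes L\cong N$.
\end{lem}

\begin{proof}
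Pass to the completion. Choose a countable algebraically closed field $k_0\subseteq\C$ over which $f$, $\tilde X$ and $N$ are defined. Take $L'\in J(\C)\setminus J(k_0)$. Both $L'$ and $L'\otimes L$ are generic points of the curve $J$ over $k_0$, so an automorphism of $\C$ over $k_0$ carries one to the other. Hence $N\otimes L'$ and $N\otimes L'\otimes L$ are nonfree, begin tubes, and have the same discrete data. The determinants of their bundles on $\tilde X$ differ by an element of $J$. This element is trivial, because its image $L^r$ in the class group is trivial. By (c) the two modules are isomorphic.
\end{proof}

\begin{lem}\label{flow}
Let $N$ be an indecomposable MCM module whose tube contains neither $A$ nor $\Omega E$. For all $s$ near $0$, the module $\Omega(N_s)$ lies in the $J$-orbit of $\Omega N$.
\end{lem}

\begin{proof}
The $L_s$ form a line bundle on $\tilde X\times\C$. Push it forward to $X\times\C$, tensor with $N$ and take the reflexive hull. This gives a coherent sheaf $\cN$, which we consider near $(0,0)$.

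\emph{Step 1: $\cN$ is Cohen--Macaulay and $\cN/\m\cN$ is free over $\C\{s\}$.} On $X^\circ$ we have $\cN/s^{j+1}\cN=N\otimes\Sym^jE$. This is a direct summand of $N\otimes E^{\otimes j}$, compatibly with the natural maps
\[N\longrightarrow N\otimes E^{\otimes j}\longrightarrow N.\]
By (b), these maps are composites of left-hand, respectively right-hand, maps of sums of almost split sequences in the tube of $N$. So the second map is surjective. The first is injective modulo $\m$. Indeed, for $M$ in this tube no stable map $M\to\Omega E$ is split injective, so every map $M\to\C$ sends the almost split class to zero in $\Ext^1(M,\C)$.

The local cohomology $T=H^2(\cN)$ at the closed point has finite length, since $\cN$ is reflexive of dimension three. The cokernel of $\cN/s^{j+1}\cN\to N\otimes\Sym^jE$ is the kernel of $s^{j+1}$ on $T$. It maps to the cokernel for $j=0$ by multiplication by $s^j$. This map is onto by the previous paragraph, and is zero for large $j$. So $T=0$, and $\cN$ is Cohen--Macaulay with fibres $N_s$. Moreover $s^j:N\to\cN/s^{j+1}\cN$ is injective modulo $\m$ for every $j$. This says that $\cN/\m\cN$ is free.

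A minimal free cover now gives $0\to\cM\to\cF\to\cN\to0$ with $\cM\subseteq\m\cF$. The fibres of $\cM$ are the indecomposable modules $\Omega(N_s)$.

\emph{Step 2: the Kodaira--Spencer class of $\cM$.} Endomorphisms of $N$ extend to $\cN$. So $\mathcal E=\Ext^1(\cN,\cN)\cong\Ext^1(\cM,\cM)$ is a finite free $\C\{s\}$-module. Its fibre at $s$ embeds in $\Ext^1(\Omega N_s,\Omega N_s)$.

Let $\kappa\in\mathcal E$ be the obstruction to lifting $\partial/\partial s$ to $\cM$. Its value at $s$ is the class of the first-order deformation of $\Omega N_s$. The first-order deformation of $N_s$ is $N_s\otimes E$, and $\Omega$ preserves almost split sequences. So each value of $\kappa$ is an almost split class.

The sequence $0\to\cM\to\cM\otimes E\to\cM\to0$ is exact. Indeed, the obstruction to lifting a section $z$ is $z\xi\in H^2_\m(\cM)$. This group embeds in $H^2_\m(\cF)$ because $H^1_\m(\cN)=0$, and there $z\xi=0$ because $z\in\m\cF$. Let $\omega\in\mathcal E$ be the class of the sequence. By (b), each value of $\omega$ is also an almost split class. Such a class is unique up to a nonzero scalar. Hence $\kappa=\beta(s)\omega$ for a holomorphic function $\beta$.

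\emph{Step 3.} On $X^\circ$ we thus have $\kappa=\beta(s)\xi\cdot1$. Put $\gamma(s)=\int_0^s\beta$, and let $\cM'$ be the reflexive tensor product of $\cM$ with the family $L_{-\gamma(s)}$. Its Kodaira--Spencer class vanishes away from $\{0\}\times\C$. So $\partial/\partial s$ lifts to $\cM'$ there, and hence everywhere by reflexivity. A coherent sheaf to which $\partial/\partial s$ lifts is locally a constant family. Therefore $\Omega(N_s)\otimes L_{-\gamma(s)}\cong\Omega N$ for small $s$.
\end{proof}

\begin{prop}\label{cusp}
No indecomposable nonfree MCM $A$-module $N$ satisfies $\Omega N\cong N$. Consequently $R=S[y]/(y^2-f)$ has {\rm(S)}.
\end{prop}

\begin{proof}
We first show that any such $N$ has trivial determinant. As in \cite{Kn}, its matrix factorization has a parity-reversing automorphism $u$. Dividing $u$ by a square root of $u^2$ in the Henselian local ring $\C\{x\}[u^2]$, we may assume $u^2=1$. The factorization is then $(\varphi,\varphi)$ for a root $\varphi$. So $N=M/yM$ for an MCM module $M$ on the threefold $y^2=f$.

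The monodromy of $f$ has characteristic polynomial $(T-1)^{-1}\prod_i(T^{p_i}-1)$, where $p_i=3$ for a cubic form \cite{AGV}. As the $p_i$ are odd, $-1$ is not an eigenvalue. So $1$ is not an eigenvalue for $y^2-f$. The link of the threefold is therefore simply connected with finite $H_2$ \cite{Mi}, and its integral $H^2$ vanishes. On a punctured Stein neighbourhood $H^1(\cO)=0$ as well, since the depth is three. By the exponential sequence $\det M$ is trivial, and so is $\det N$.

Suppose now that such an $N$ exists. Then $\Omega$ preserves its component of the stable Auslander--Reiten quiver, so we may take $N$ at the beginning of that component. As $A$ has multiplicity three, the last paragraph of the proof of Theorem \ref{A} shows that $N$ is neither $E$ nor $\Omega E$. In particular $N$ begins a tube.

Let $r$ be its rank, so that $\det N_s=L_{rs}$. By Lemma \ref{stab}, a module in the $J$-orbit of $N$ is determined by its determinant. The modules $A$ and $\Omega E$ begin tubes, have trivial determinant and differ from $N$. So no $N_s$ lies in their tubes. By Lemma \ref{flow}, the orbit of $\Omega(N_s)$ is a locally constant function of $s\in\C$. It is therefore always the orbit of $N$.

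Choose $s$ such that $L_{rs}$ has order two. Then $\det\Omega(N_s)=L_{-rs}=L_{rs}$, so $\Omega(N_s)\cong N_s$. But $\det N_s$ is not trivial, contrary to the first part of the proof.

Finally, let $\varphi$ be an indecomposable root that is not similar to $-\varphi$. Put $\Lambda_\pm=\{a:a\varphi=\pm\varphi a\}$. The ring $\Lambda_+$ is local and $\Lambda_-$ contains no invertible matrix, so $\Lambda_-\Lambda_-\subseteq\operatorname{rad}\Lambda_+$. The endomorphism ring $\Lambda_+\oplus\Lambda_-$ of the factorization $(\varphi,\varphi)$ is therefore local. Its cokernel is then indecomposable, nonfree and isomorphic to its syzygy, which we have excluded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
\emph{Necessity.} By Lemma \ref{four}, $c\le3$. We use the normal forms of \cite{AGV}, with infinite exponents allowed. Multiplying $f$ by a unit does not change $R$.

For $c=1$, Lemma \ref{two}(1) excludes even powers. For $c=2$, an unlisted $f$ is of type $D_{2j+1}$ or $E_6$, or lies in $\n^4$, or lies in $(x_1,x_2^2)^3$ with $f_3=x_1^3$. Lemma \ref{two}(1) excludes $x_1^2x_2+x_2^{2j}$ and $x_1^3+x_2^4$, and Lemma \ref{two}(2) excludes $f\in\n^4$. In the last case a general substitution $x_1\mapsto x_1+\lambda x_2^2$ makes $x_2^6$ occur, and Lemma \ref{two}(1) applies with $j=3$.

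For $c=3$, Lemma \ref{three} shows that $f$ is equivalent to a nonsingular cubic form or to $x_1x_2x_3+\sum x_i^{p_i}$ with $3\le p_i\le\infty$. Lemma \ref{two}(1) excludes even $p_i$.

\emph{Sufficiency for $c\le2$.} Type $A_1$ is clear. For $A_{2j}$, the indecomposable roots have the form $\left(\begin{smallmatrix}0&x^i\\x^{2j+1-i}&0\end{smallmatrix}\right)$ \cite[Chapter 5]{Yo}, and conjugation by $\operatorname{diag}(1,-1)$ changes their sign.

For $D_{2j}$, $E_7$ and $E_8$, the McKay correspondence \cite[Chapter 10]{Yo} shows that $\Omega$ permutes the nonfree indecomposables by an automorphism of the Dynkin diagram. Only $D_{2j}$ has nontrivial automorphisms. Its end vertices are the nonfree modules of rank one, on which $\Omega$ acts as inversion in the class group $(\Z/2\Z)^2$. So $\Omega$ fixes every vertex. Types $A_\infty$ and $D_\infty$ follow from Lemma \ref{inf}, since a finitely generated $V$-module is isomorphic to its twist.

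\emph{Sufficiency for $c=3$.} By Proposition \ref{cusp}, we may assume that some $p_i$ is infinite. Call the corresponding coordinate axes singular. Suppose that a root $\varphi$ is not similar to $-\varphi$. By Krull--Schmidt and Artin--Rees, $\varphi\oplus\varphi$ is not similar to its negative modulo $\n^j$ for large $j$.

In the completion of $S$ at the generic point of a singular axis, $f=X_1X_2$ for regular parameters $X_1,X_2$. There every root is a sum of copies of $\left(\begin{smallmatrix}0&X_1\\X_2&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&f\\1&0\end{smallmatrix}\right)$, and is similar to its negative. So a general $\C$-linear combination $a$ of generators of $\Lambda_-=\{a:a\varphi=-\varphi a\}$ has $\det a\ne0$ on every singular axis. Choose $h\in S$ such that $h\det a$ has odd order on each of these axes. With $\ell=x_1+x_2+x_3$, the matrix
\[\begin{pmatrix}\varphi&\ell^ja\\ \ell^jh\operatorname{adj}(a)&\varphi\end{pmatrix}\]
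is a root of $f'=f+\ell^{2j}h\det a$ that is not similar to its negative.

It remains to find the exponents of the normal form of $f'$. The exponent at a node of the cubic, say on the $x_3$-axis, is read from the blow-up. It is $3$ plus the order in $x_3$ of the critical value of $x_3^{-3}f'(x_3z_1,x_3z_2,x_3)$ as a function of $z_1,z_2$. Passing from $f$ to $f'$ changes this value by $x_3^{-3}(f'-f)(0,0,x_3)$ modulo $x_3^{4j-6}$. So for large $j$ the finite exponents are unchanged and the infinite ones become odd integers. This contradicts Proposition \ref{cusp}.
\end{proof}

\section{Strongly Gorenstein modules of arbitrary size}

We return to the setting of Theorem \ref{BM}, where modules need not be finitely generated and rings need not be local.

\begin{prop}\label{global}
Suppose that all G-projective $R$-modules are SG-projective, or all G-injective ones are SG-injective, or all G-flat ones are SG-flat. Then every $R_\p$ has {\rm(S)}. In particular, if $2\notin\p$, then $R_\p$ is G-regular or a hypersurface of multiplicity two.
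\end{prop}

\begin{proof}
Let $M$ be a finitely generated G-projective $R_\p$-module, and let $k$ be the residue field of $R_\p$. A complete resolution of $M$ by finite free $R_\p$-modules stays exact on tensoring with injective $R$-modules. So $M$ is G-flat over $R$, and its Matlis dual $M^\vee$ is G-injective over $R$.

It suffices to find a class in $\Ext^1_{R_\p}(M,M)$ whose connecting maps $\Tor_{i+1}(M,k)\to\Tor_i(M,k)$ are bijective for $i\ge1$. Its middle term is then G-projective of finite projective dimension, hence free.

In the flat case, localize a self-extension of $M$ with flat middle term. In the injective case, an injective self-extension of $M^\vee$ is an Artinian $R_\p$-module. Its Matlis dual gives the required class over the completion. The condition depends only on the class modulo $\p$, so it descends.

In the projective case, \cite[Theorems 4.4 and 4.11]{SS} give an exact sequence $0\to K\to G\to M\to0$ of $R$-modules with $K$ flat and $G$ G-projective. It splits at $\p$, since $\Ext^1_{R_\p}(M,K_\p)=0$. Localize a self-extension of $G$ with projective middle term. As $K_\p$ is flat, the component of its class in $\Ext^1_{R_\p}(M,M)$ has the required property.
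\end{proof}

\begin{thm}\label{Cthm}
Let $R$ be a ring of Theorem \ref{B} with property {\rm(S)} and $c\le2$. The following are equivalent:
\begin{enumerate}
\item every G-projective $R$-module is SG-projective;
\item every G-injective $R$-module is SG-injective;
\item $R$ is not of type $D_\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $R$ is Gorenstein of finite dimension, its stable categories of G-projective and G-injective modules are triangle equivalent \cite[\S8]{Ho}. So (1) and (2) are equivalent by Lemma \ref{stable}.

Over a simple singularity, every G-projective module is a direct sum of finitely generated ones \cite[Theorem 4.20]{Be}. So (1) follows from (S) and \cite[Proposition 2.2]{BM}. For $A_\infty$, use Lemma \ref{inf}.

For $D_\infty$, by the same lemma, we need a $V$-module with no automorphism that is semilinear for $t\mapsto-t$. We use a diagonal argument of the kind familiar from Corner's work on abelian groups. Let $K=\C((t))$, let $B$ be a free $V$-module of countable rank, and let $\hat B$ be its completion. The space $W=\hat B\otimes_VK$ has dimension $\mathfrak c=2^{\aleph_0}$. A semilinear automorphism of $\hat B$ is determined by its restriction to $B$, so these automorphisms can be listed as $g_\alpha$, $\alpha<\mathfrak c$.

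We choose $b_\alpha\in W$ inductively so that all the vectors $b_\alpha$ and $g_\alpha(b_\alpha)$ are linearly independent modulo $KB$. At stage $\alpha$, the space $KB$ and the earlier vectors lie in a subspace $W'$ of dimension less than $\mathfrak c$ with $g_\alpha W'=W'$. If $g_\alpha$ preserved every line of $W/W'$, additivity would force it to act there as a single nonzero scalar. This is impossible, since $g_\alpha(tw)=-tg_\alpha(w)$. So $b_\alpha$ exists.

Put $W_0=KB+\sum Kb_\alpha$ and $N=W_0\cap\hat B$. Then $N$ is pure and dense in $\hat B$, so its completion is $\hat B$. A semilinear automorphism of $N$ would extend to some $g_\alpha$ preserving $W_0$. But $g_\alpha(b_\alpha)\notin W_0$.
\end{proof}

The ring (\ref{form}) has dimension $c+2n$. So for complete local $\C$-algebras with residue field $\C$ that are not G-regular, the projective and injective parts of Theorem \ref{BM} hold without summands in even dimension exactly for $A_1$, $D_{2j}$, $E_7$ and $E_8$, and in dimension one exactly for $A_{2j}$ and $A_\infty$.

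\end{document}
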